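# Abelian and bielliptic surfaces of degree 10 and 15 in $\mathbb P^4$: a short proof

Claude

*Autonomous unpublished manuscript*

Abelian surfaces of degree 10 in $\mathbb P^4$ are familiar from the work of Horrocks and Mumford [HM]. Bielliptic ones were found by Serrano [Ser] as an application of Reider's theorem. Aure, Decker, Hulek, Popescu and Ranestad then placed a pencil of abelian surfaces and eight bielliptic surfaces in a single $\mathbb P^2$-bundle over an elliptic curve. Their main result [ADHPR1, Theorems 30 and 32] concerns all smooth surfaces in this collection except one special member of the pencil. Each of them embeds in $\mathbb P^4$ with degree 10. After being blown up in 25 points, each also embeds with degree 15, inside the secant variety of an elliptic normal quintic.

The proof in [ADHPR1] describes two quintic hypersurfaces by Moore matrices, finds their singular loci, and studies the differentials of their desingularizations. It then recognizes the $\mathbb P^2$-bundle by means of the normal bundle of the quintic curve and Atiyah's classification. The later construction by syzygies [ADHPR2] obtains smoothness of the bielliptic surfaces by comparison with those of [ADHPR1].

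Here we prove both theorems without these steps and without Reider's theorem. The $\mathbb P^2$-bundle comes from a vector bundle $\mathcal F$ which, on an étale cover of degree 9, is a sum of line bundles of degree 15. Since $15<2\cdot 9$, no nonzero section of $\mathcal F$ vanishes on a divisor of degree 2. We apply this once to $\mathcal F$ and once to a bundle of quadrics, whose dual is a degree 0 twist of $\mathcal F$. In both cases it follows that the map to $\mathbb P^4$ can contract a subscheme of length 2 only if that subscheme lies on one of certain curves $\Gamma_c$. By Bézout's theorem our surfaces meet each $\Gamma_c$ just once.

The threefolds, the surfaces and the concluding use of the curves $\Gamma_c$ are taken from [ADHPR1]. So is the computation of cohomology on the étale cover, which is credited there to Catanese and Ciliberto [CC]. Letting the determinantal equations of scrolls vary in a vector bundle is an idea used by von Bothmer and Hulek [vBH]. The statement of Proposition 9 is known in the theory of secant bundles [Be]. The contribution of this note is the deduction of both embeddings from the one vanishing statement. No result of these papers is assumed. Section 3 checks that our maps are those of [ADHPR1].

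We work over $\mathbb C$, and intersections and fibres are scheme-theoretic unless stated otherwise. A morphism *contracts* a subscheme of length 2 if that subscheme lies in a fibre. A morphism of projective varieties is a closed embedding if and only if it contracts no such subscheme.

## 0. Invariant plane cubics

Let $u_0,u_1,u_2$ be coordinates on $\mathbb P^2$, indexed modulo 3, and let $\varepsilon$ be a primitive cube root of unity. The cyclic permutation of the coordinates and $\operatorname{diag}(1,\varepsilon,\varepsilon^2)$ generate the Heisenberg group $H\subset \mathrm{SL}_3$. Its image in $\mathrm{PGL}_3$ is $G=H/\mu_3\cong(\mathbb Z/3)^2$.

Diagonalizing the two generators on cubic forms gives the $G$-invariant cubic curves. The trivial character gives the Hesse pencil $\langle u_0^3+u_1^3+u_2^3,\ u_0u_1u_2\rangle$. The other eight characters give
$$\sum_i\varepsilon^{ki}u_i^3\quad(k=1,2),\qquad \sum_i\varepsilon^{ki}u_iu_{i+1}^2,\quad \sum_i\varepsilon^{ki}u_i^2u_{i+1}\quad(k=0,1,2).$$
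The partial derivatives show that these eight curves are smooth.

**Lemma 1.** *Let $F$ be a smooth invariant cubic. If $F$ is in the Hesse pencil, then $G$ acts on it by translations. Otherwise $F/G\cong\mathbb P^1$.*

*Proof.* Let $f$ be an equation of $F$. The holomorphic 1-form on $F$ is the residue of $\Omega/f$, where $\Omega=\sum u_i\,du_{i+1}\wedge du_{i+2}$ is $\mathrm{SL}_3$-invariant. It is therefore $G$-invariant exactly when the character of $f$ is trivial. In that case $G$ acts by translations, and otherwise $F/G$ has genus 0. ∎

Fix any smooth member $E$ of the Hesse pencil, with the flex $o=(0:1:-1)$ as origin. Then $\mathcal O_{\mathbb P^2}(1)|_E=\mathcal O_E(3o)$. Since $G$ acts faithfully on $E$, it acts as the group $E[3]$ of 3-torsion points. We write $[x]$ for a point $x\in E$ viewed as a divisor.

**Lemma 2.** *An invariant cubic $F\ne E$ meets $E$ transversally in one coset of $E[3]$.*

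*Proof.* The intersection is an effective divisor of degree 9 on $E$, invariant under a group of order 9 which acts freely. ∎

## 1. A bundle of planes and its blow-up

The diagonal action of $G$ on $E\times\mathbb P^2$ is free. Let $B$ be a second copy of $E$ and put
$$X=(E\times\mathbb P^2)/G,\qquad p\colon X\to B,\quad (x,y)\mapsto 3x.$$
The base change of $p$ by the étale map $3\colon E\to B$ is the projection $E\times\mathbb P^2\to E$.

From now on $F\neq E$ is any smooth invariant cubic, and
$$S=(E\times F)/G\subset X.$$
By Lemma 1 the smooth surface $S$ is abelian if $F$ is in the Hesse pencil, and bielliptic in the other eight cases.

The excluded surface $A=(E\times E)/G$ is isomorphic to $B\times E$ via
$$(x,y)\mapsto(b,c)=(3x,\ y-x).$$
It contains the following sections of $p$:
$$\Gamma_c=B\times\{c\}\quad(c\in E),\qquad \Delta=\{(b,-2b);\ b\in B\}.$$
Their preimages in $E\times E$ are the graphs $y=x+c$ and $y=-5x$.

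The group $H$ acts on $\mathcal O_{\mathbb P^2}(1)$, and hence on $\mathcal O_E(15o)=\mathcal O_{\mathbb P^2}(5)|_E$. Since $5+1$ is divisible by 3, its centre acts trivially on $\mathcal O_E(15o)\boxtimes\mathcal O_{\mathbb P^2}(1)$. This line bundle therefore descends to a line bundle $L$ on $X$. Then $\mathcal F=p_*L$ has rank 3, and $X$ is the bundle of its one-dimensional quotients.

**Lemma 3.** (i) *$S\cap\Gamma_c$ is one reduced point, and $S\cap\Delta$ consists of 25 reduced points.*

(ii) *$L\cdot\Gamma_c=2$, $\ L\cdot\Delta=10$ and $L^2\cdot S=10$.*

*Proof.* By Lemma 2 a graph $y=kx+c$ with $k\ne0$ meets $E\times F$ in $9k^2$ reduced points. The pullback of $L$ has degree $15+3k^2$ on this graph, and self-intersection $2\cdot15\cdot3$ on $E\times F$. Take $k=1$ and $k=-5$, and divide by $|G|=9$. ∎

**Lemma 4.** *The bundle $\mathcal F$ has degree 5. For a line bundle $P$ on $B$,*
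$$H^0(\mathcal F\otimes P)=0\ \text{ if }\deg P\le-2,\qquad H^1(\mathcal F\otimes P)=0\ \text{ if }\deg P\ge-1.$$

*Proof.* The pullback of $\mathcal F$ to $E$ is $\mathcal O_E(15o)^{\oplus3}$, so $\deg\mathcal F=45/9$. The pullback of $\mathcal F\otimes P$ is a sum of line bundles of degree $15+9\deg P$, and the cohomology of $\mathcal F\otimes P$ is the $G$-invariant part of the cohomology of this sum. ∎

Let $\rho\colon Y\to X$ be the blow-up of $\Delta$, with exceptional divisor $R$, and put
$$q=p\circ\rho,\qquad M=\rho^*L^2(-R).$$
The fibre $Y_b$ of $q$ is the plane $X_b$ blown up in the point $t_b=X_b\cap\Delta$. The sections of $M|_{Y_b}$ are the conics through $t_b$.

Since $\Delta$ is a Cartier divisor on $A$, the strict transform of $A$ maps isomorphically to $A$, and $R$ cuts out $\Delta$ on it. We keep the names $A$ and $\Gamma_c$ for these copies in $Y$.

**Lemma 5.** *$M|_A$ is the pullback of $\mathcal O_E(5o)$ under the second projection of $A=B\times E$.*

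*Proof.* Let $b=3x$. In the coordinate $c$ on $\{b\}\times E$, the bundle $L$ restricts to $3[-x]$, and $t_b$ is the point $-6x$. Hence $M$ restricts to $6[-x]-[-6x]\sim5o$. By the seesaw principle it remains to show that $M$ is trivial on $\Gamma_o\cong B$.

The bundle $L|_{\Gamma_o}$ is the descent of $\mathcal O_{\mathbb P^2}(6)|_E$. By Lemma 2 the invariant section $(u_0u_1u_2)^2$ has divisor twice $E[3]$, so $L|_{\Gamma_o}\cong\mathcal O_B(2o)$. The curve $\Delta$ cuts $\Gamma_o$ transversally in the four 2-torsion points, and this divisor is linearly equivalent to $4o$. Thus $L^2|_A(-\Delta)$ is trivial on $\Gamma_o$. ∎

## 2. Two maps to $\mathbb P^4$

For a line bundle $P$ of degree 0 on $B$ we write $L_P=L\otimes p^*P$ and $\mathcal F_P=\mathcal F\otimes P$.

**Proposition 6.** *The system $|L_P|$ defines a morphism $\varphi_P\colon X\to\mathbb P^4$. Every subscheme of length 2 contracted by $\varphi_P$ lies on some $\Gamma_c$.*

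*Proof.* By Lemma 4 and Riemann–Roch, $V=H^0(L_P)=H^0(\mathcal F_P)$ has dimension 5. It generates $\mathcal F_P$, because $H^1(\mathcal F_P(-b))=0$ for all $b\in B$. So $\varphi_P$ is a morphism which embeds each plane $X_b$. A contracted subscheme $Z$ of length 2 is therefore mapped by $p$ isomorphically onto a divisor $D\subset B$ of degree 2, possibly nonreduced.

*There is at most one such $Z$ over each $D$.* The $\mathcal O_D$-module $U=H^0(\mathcal F_P|_D)$ has dimension 6. Since $H^0(\mathcal F_P(-D))=0$, the space $V$ is a hyperplane in $U$. It generates $U$, so it is not a submodule.

A section $Z$ of $p$ over $D$ is determined by the 4-dimensional submodule
$$U_Z=\ker\bigl(U\to H^0(L_P|_Z)\bigr).$$
If $Z$ is contracted, then $V\to H^0(L_P|_Z)$ has rank 1, and hence $U_Z\subset V$. Two different contracted sections $Z,Z'$ would make $V=U_Z+U_{Z'}$ a submodule, which it is not.

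*There is one such $Z$ over $D$ on some $\Gamma_c$.* By Lemma 3, $c\mapsto L_P|_{\Gamma_c}$ is a morphism $E\to\operatorname{Pic}^2(B)$. It is not constant, because $L|_{\Gamma_c}$ pulls back to $\mathcal O_E(15o+3[-c])$. So it is surjective, and we can choose $c$ with $L_P|_{\Gamma_c}\cong\mathcal O_B(D)$. This bundle has a 2-dimensional space of sections, with a nonzero element vanishing on $D$. Hence the copy of $D$ on $\Gamma_c$ is contracted. ∎

Put $W=H^0(\mathcal O_E(5o))$, and let $C\subset\mathbb P^4$ be the curve $E$ embedded by $W$. For an effective divisor $d$ of degree 2 on $C$, let $\langle d\rangle$ be the secant or tangent line which it spans. Let $\Sigma_b$ be the union of the lines $\langle d\rangle$ for which the points of $d$ have sum $b$.

**Proposition 7.** (i) *The system $|M|$ defines a morphism $\psi\colon Y\to\mathbb P^4$. It maps $\Gamma_c$ to the point $c\in C$, and it embeds $Y_b$ as a cubic scroll with image $\Sigma_b$.*

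(ii) *If $b\ne b'$, then $\Sigma_b\cap\Sigma_{b'}=C$ as sets.*

*Proof.* (i) The conics through $t_b$ form a 5-dimensional vector space for every $b$, so $q_*M$ is a vector bundle with these spaces as fibres. By Lemma 5, restriction to $A$ gives a map
$$q_*M\to W\otimes\mathcal O_B.$$
No conic contains a cubic, so this map is injective on each fibre. Both bundles have rank 5, so it is an isomorphism.

Thus $H^0(M)=W$, and this space restricts isomorphically to $H^0(M|_{Y_b})$. The conics through a point embed the blown-up plane as a cubic scroll. Hence $\psi$ is a morphism which embeds each $Y_b$ in this way, and $\psi|_A$ is the projection $B\times E\to C$.

The rulings of $Y_b$ are the strict transforms of the lines through $t_b$. For $b=3x$ they cut out on $\{b\}\times E$ the complete pencil $|3[-x]-[-6x]|$. This consists of all effective divisors $d$ of degree 2 with sum $b$. The ruling containing $d$ is mapped to $\langle d\rangle$.

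(ii) By Riemann–Roch an effective divisor of degree $n\le4$ on $C$ spans a $\mathbb P^{n-1}$. Apply this to $\max(d,d')$, where $d\neq d'$. The lines $\langle d\rangle$ and $\langle d'\rangle$ are then either skew, or distinct and meeting in a point of $C$. ∎

**Lemma 8.** *The spaces of quadrics containing the scrolls $\Sigma_b$ form a subbundle $\mathcal Q\subset S^2W\otimes\mathcal O_B$, and $\mathcal Q^\vee\cong\mathcal F_P$ for some $P$ of degree 0.*

*Proof.* Let $\mathcal K=\ker(\mathcal F\to L|_\Delta)$ be the bundle of linear forms vanishing at $t_b$. It has rank 2 and degree $5-10=-5$. Multiplication of linear forms gives a map $\mathcal K\otimes\mathcal F\to q_*M=W\otimes\mathcal O_B$. Its $2\times2$ minors define
$$\mu\colon\Lambda^2\mathcal K\otimes\Lambda^2\mathcal F\to S^2W\otimes\mathcal O_B,$$
$$(a\wedge a')\otimes(v\wedge v')\mapsto(av)\cdot(a'v')-(av')\cdot(a'v).$$
Choose a basis $v_0,v_1,v_2$ of the fibre of $\mathcal F$ at $b$ such that $v_0,v_1$ span the fibre of $\mathcal K$. The five conics $w_{ij}=v_iv_j$ other than $v_2^2$ form a basis of $W$. The image of $\mu$ at $b$ is spanned by the three minors of
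$$\begin{pmatrix}w_{00}&w_{01}&w_{02}\\ w_{01}&w_{11}&w_{12}\end{pmatrix}.$$
These are linearly independent, and they are the standard generators of the ideal of the cubic scroll. So $\mu$ is an isomorphism onto the required subbundle $\mathcal Q$. Finally
$$\Lambda^2\mathcal K\otimes\Lambda^2\mathcal F\cong\mathcal F^\vee\otimes\det\mathcal K\otimes\det\mathcal F,$$
and $\det\mathcal K\otimes\det\mathcal F$ has degree $-5+5=0$. ∎

**Proposition 9.** *Every subscheme of length 2 contracted by $\psi$ lies on some $\Gamma_c$.*

*Proof.* Since $\psi$ embeds the fibres of $q$, the map $(q,\psi)$ embeds $Y$ in $B\times\mathbb P^4$. So for $z\in\mathbb P^4$ we have $\psi^{-1}(z)=T_z\times\{z\}$, with a closed subscheme $T_z\subset B$. If $z=c\in C$, then $B\times\{z\}$ is the curve $\Gamma_c$ and we are done.

Let $z\notin C$. Evaluating quadrics at a vector representing $z$ gives a map $\mathcal Q\to\mathcal O_B$, that is, a section $s_z$ of $\mathcal Q^\vee\cong\mathcal F_P$. Local sections of $\mathcal Q$ vanish on $Y\subset B\times\mathbb P^4$, so $s_z$ vanishes on $T_z$. By Proposition 7(ii) some scroll $\Sigma_b$ misses $z$. This scroll is cut out by quadrics, so $s_z(b)\ne0$. By Lemma 4 the nonzero section $s_z$ vanishes on no divisor of degree 2. Hence $T_z$ has length at most 1. ∎

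We can now prove the two embedding theorems. In both, $E$ is any smooth member of the Hesse pencil, $F\ne E$ is any smooth invariant cubic, and $S=(E\times F)/G$. Thus $S$ is any of the abelian surfaces other than $A$, or any of the eight bielliptic surfaces.

**Theorem 10.** *For every $P$ of degree 0, the map $\varphi_P$ embeds $S$ in $\mathbb P^4$ as a smooth surface of degree 10.*

*Proof.* By Proposition 6 a contracted subscheme of $S$ of length 2 would lie in some $S\cap\Gamma_c$. By Lemma 3 this intersection has length 1. The degree is $L^2\cdot S=10$. ∎

**Theorem 11.** *The strict transform $\widetilde S\subset Y$ is the blow-up of $S$ in 25 distinct points. The map $\psi$ embeds it in $\mathbb P^4$ as a smooth nonminimal abelian, respectively bielliptic, surface of degree 15, contained in the secant variety of $C$.*

*Proof.* The strict transform is the blow-up of $S$ along $S\cap\Delta$, which consists of 25 reduced points by Lemma 3. By Proposition 9 a contracted subscheme of $\widetilde S$ of length 2 would lie on some $\Gamma_c$. Since $\rho$ embeds $\Gamma_c$, its image would be a subscheme of length 2 of $S\cap\Gamma_c$, which is impossible. So $\psi|_{\widetilde S}$ is an embedding. Its image lies in $\bigcup_b\Sigma_b=\operatorname{Sec}C$.

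If $R_1,\dots,R_{25}$ are the exceptional curves, the hyperplane class on $\widetilde S$ is $2\rho^*L-\sum R_i$. Hence the $R_i$ become lines, and the degree is $4\cdot10-25=15$. ∎

## 3. Secant lines and singular quadrics

This section translates Theorems 10 and 11 into the language of [ADHPR1]. There $X$, $Y$ and $A$ are called $\mathbb P^2_E$, $\mathbb P^1_{S^2E}$ and $A_0$, and the surfaces $S$ are called $A_K$ and $B_{(a,b)}$. The centre of the blow-up is described as the diagonal in the coordinates $(3x,-2x-y)$ on $A_0$. This is the curve $y=-5x$, that is, $\Delta$.

The two maps $\pi_1,\pi_2$ of [ADHPR1] are the first projections of
$$\widetilde V_1=\{(z,d)\in\mathbb P^4\times S^2C;\ z\in\langle d\rangle\},$$
$$\widetilde V_2=\{(Q,b);\ Q\text{ is a quadric containing }\Sigma_b\}.$$
These threefolds are related by a map $f_2\colon\widetilde V_1\to\widetilde V_2$, which sends a point of $\Sigma_b$ to the quadric through $\Sigma_b$ that is singular there.

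**Proposition 12.** *There are isomorphisms $\widetilde V_1\cong Y$ and $\widetilde V_2\cong X$ under which $\pi_1=\psi$, $\ f_2=\rho$, and $\pi_2=\varphi_P$ with $P$ as in Lemma 8.*

*Proof.* Send $(z,d)$ to $(b,z)$, where $b$ is the sum of $d$. The rulings of a cubic scroll are disjoint, so by Proposition 7 this is a bijective morphism from $\widetilde V_1$ onto the smooth variety $Y\subset B\times\mathbb P^4$. It is therefore an isomorphism, and it turns $\pi_1$ into $\psi$.

By Lemma 8, $\widetilde V_2$ is the bundle of lines in $\mathcal F_P^\vee$. This is $X$, and $\pi_2^*\mathcal O(1)=L_P$. Two different cubic scrolls lie on at most one common quadric, since two irreducible quadrics meet in a surface of degree $4<6$. So two fibres of $\mathcal Q$ span a space of dimension at least 5. Hence $\pi_2$ is given by all five sections of $L_P$.

Finally let $\eta\in Y_b$, and let $v,v'$ span the linear forms on $X_b$ vanishing at $\rho(\eta)$. The quadric corresponding to $\rho(\eta)$ is $\mu((a\wedge a')\otimes(v\wedge v'))$, where $a,a'$ span the fibre of $\mathcal K$. All four entries of this minor vanish at $\psi(\eta)$, so the quadric is singular there. Thus $f_2=\rho$. ∎

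**Remark 13.** The collection of surfaces does not depend on the choice of these isomorphisms. The surface $A$ corresponds to $\{(z,d);\ z\in d\}$, and the surfaces $S$ are all the other smooth divisors numerically equivalent to $-K_X$. Indeed, the preimage of such a divisor in $E\times\mathbb P^2$ has degree 0 on the curves $E\times\{y\}$, so it is $E\times F$ for an invariant cubic $F$. Hence Theorems 10 and 11 give Theorems 30 and 32 of [ADHPR1] in full.
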